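\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,enumerate}
\usepackage{hyperref}

\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\mad}{mad}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A short proof that sparse multigraphs are\\ flexibly DP 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multigraph is \emph{weighted $\epsilon$-flexibly DP $3$-colorable} if each of
its $3$-covers has a random coloring that uses every color with probability at
least $\epsilon$. Bradshaw, Choi, and Kostochka proved that this holds with the
optimal constant $\epsilon=\frac15$ for all multigraphs of maximum average
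degree less than $3$ that contain no member of an explicit family $\cI$.

We give a short, self-contained proof of their theorem and of its version for
critical multigraphs. The proof works by letting the constant vary: for
$t\in\{3,4,5\}$, a multigraph with no subgraph in $\cI$ is weighted
$\frac1t$-flexibly DP $3$-colorable if every nonempty vertex set $U$ spans at
most $\frac12(3|U|+t-6)$ edges.
\end{abstract}

\section{Introduction}

\subsection{Background}

All multigraphs in this paper are finite and loopless, and degrees count edges
with multiplicity. The \emph{maximum average degree} $\mad(G)$ is the largest
average degree of a nonempty subgraph of $G$.

Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} introduced \emph{flexible} list
coloring, in which some vertices request a color and a proper coloring must
grant a fixed fraction $\epsilon$ of the requests. They asked whether lists of
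size $d+1$ suffice for this in $d$-degenerate graphs. For $d=2$, Dvo\v{r}\'ak,
Masa\v{r}\'ik, Mus\'ilek, and Pangr\'ac~\cite{DMMP} settled the case of planar
graphs of girth at least $6$. Bi and Bradshaw~\cite{BB} extended this to all
graphs with $\mad(G)<3$, with $\epsilon=2^{-30}$.

We work with DP-coloring, which is due to Dvo\v{r}\'ak and Postle~\cite{DP} and
was extended to multigraphs by Bernshteyn, Kostochka, and Pron~\cite{BKP}. A
\emph{$3$-cover} $(H,L)$ of $G$ consists of pairwise disjoint sets $L(v)$ of
three \emph{colors}, one set for each vertex $v$, and a graph $H$ on these
colors. Each edge $uv$ of $G$ carries a matching between $L(u)$ and $L(v)$, and
$E(H)$ is the union of these matchings. Parallel edges may carry different
matchings. An \emph{$(H,L)$-coloring}, or simply a \emph{coloring}, chooses a
color $\phi(v)\in L(v)$ for each vertex $v$ so that no two chosen colors are
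adjacent in $H$.

\subsection{Weighted flexibility and fractional packings}

A multigraph $G$ is \emph{weighted $\epsilon$-flexibly DP $3$-colorable} if, for
every $3$-cover and all nonnegative weights on the colors, some coloring
collects at least an $\epsilon$-fraction of the total weight. Ordinary requests
are the special case in which the requested colors have weight $1$ and the
others have weight $0$.

An \emph{$\epsilon$-distribution} is a probability distribution on colorings
under which each color is used with probability at least $\epsilon$. As observed
in~\cite{DNP} for lists and in~\cite{BCK} for covers, $G$ is weighted
$\epsilon$-flexibly DP $3$-colorable if and only if every $3$-cover of $G$ has
an $\epsilon$-distribution. One direction is linearity of expectation, and the
other is linear programming duality.

A $\frac13$-distribution is also called a \emph{fractional packing}. Cambie,
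Cames van Batenburg, and Zhu~\cite[Theorem 9.4]{CCZ} found fractional packings
for all simple graphs with $\mad(G)<3$ that have no \emph{almost cubic}
subgraph, that is, no $2$-connected subgraph with one vertex of degree $2$ and
all others of degree $3$.

\subsection{Our results}

For $m\ge1$, let $I_m$ be the cycle $v_0v_1\dots v_{2m}v_0$ with the edges
$v_1v_2,v_3v_4,\dots,v_{2m-1}v_{2m}$ doubled, and let $\cI=\{I_m:m\ge1\}$. No
member of $\cI$ is flexible for any $\epsilon>0$
(Observation~\ref{obs:examples}). Our purpose is to give a short proof of the
main theorem of Bradshaw, Choi, and Kostochka, which says that below average
degree $3$ there are no other obstructions.

\begin{theorem}[{\cite[Theorem 1.5]{BCK}}]\label{thm:main}
If a multigraph $G$ satisfies $\mad(G)<3$ and has no subgraph in $\cI$, then $G$
is weighted $\frac15$-flexibly DP $3$-colorable.
\end{theorem}

The same proof gives their bound for critical multigraphs. We state both results
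in the weighted sense, which is the setting of the proofs in~\cite{BCK}.

\begin{theorem}[{\cite[Theorem 1.6]{BCK}}]\label{thm:critical}
If $G$ is a subgraph-minimal multigraph that is not weighted $\frac15$-flexibly
DP $3$-colorable, then $G\in\cI$ or $2|E(G)|\ge3|V(G)|$.
\end{theorem}

Theorem~\ref{thm:main} is the case $t=5$ of the following statement, in which
all three constants are optimal. For simple graphs, the cases $t\le4$ follow
from~\cite{CCZ}. For multigraphs, the case $t=4$ appears to be new.

\begin{theorem}\label{thm:graded}
Let $t\in\{3,4,5\}$, and let $G$ be a multigraph with no subgraph in $\cI$. If
$3|U|-2|E(G[U])|\ge6-t$ for every nonempty $U\subseteq V(G)$, then $G$ is
weighted $\frac1t$-flexibly DP $3$-colorable.
\end{theorem}

Two ideas shorten the proof. First, we let each color demand its own
probability, and we tie the denominator $t$ to a potential that charges for
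these demands. The induction hypothesis then applies to a terminal block with
that block's own value of $t$, and the whole block can be replaced by a demand
at its cut-vertex. It also handles the almost cubic case, by passing from $t=4$
to $t=5$. Second, we allow doubled edges in reducible trees. Parallel edges then
need no reductions of their own, and $\cI$ enters only through a lemma about
precoloring one vertex.

As a result, we do not need the gap lemma of~\cite{BCK}, its list distributions,
its transition matrices, or its analysis of particular small multigraphs. Nor do
we use the fractional packing theorem of~\cite{CCZ}, on which that proof relies.
The auxiliary induction statement \cite[Theorem 2.2]{BCK} is not reproved here;
Theorem~\ref{thm:goal} takes its place.

Several ingredients come from earlier work. Reducing trees to lists of size two,
and finding such trees by discharging, is the method of \cite[Section 9]{CCZ},
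which is also used in~\cite{BCK}. The potential, and the idea of lowering it at
a vertex with a stronger requirement, are adapted from~\cite{BCK}. Distributions
are glued at cut-vertices by conditioning in both \cite{BB} and~\cite{BCK}, and
Hall's theorem is used to extend packings to a vertex of low degree
in~\cite{CCDK}. Nonuniform demands are a familiar tool in fractional
coloring~\cite{DSV,KP}.

\subsection{Preliminaries}

Enlarging a matching only removes colorings, so from now on \emph{every matching
in a cover is perfect}. We write $L(v)=\{1_v,2_v,3_v\}$ and relabel when
convenient. Given a partial coloring, each edge from an uncolored vertex $v$ to
a colored vertex $u$ \emph{blocks} exactly one color of $L(v)$, namely the one
that it matches to $\phi(u)$. Colors that are not blocked are \emph{available}.
Subgraphs inherit the cover.

For $U\subseteq V(G)$, let $\overline U=V(G)\setminus U$, and let $E(U,W)$ be
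the set of edges between disjoint sets $U$ and $W$. A \emph{block} is a maximal
connected subgraph with no cut-vertex of its own. It is \emph{terminal} if it
contains at most one cut-vertex of $G$. A block with at least two edges has no
cut-edge. For a real-valued function $g$ and a subset $X$ of its domain, $g(X)$
denotes $\sum_{x\in X}g(x)$.

\section{The Setup}

\subsection{Our framework}

Fix a $3$-cover $(H,L)$ of $G$. A \emph{demand} is a function
$f:V(H)\to[1,\infty)$ such that $f(L(v))$ is an integer for every vertex $v$. An
\emph{$(f/t)$-distribution} is a distribution on colorings under which each
color $c$ is used with probability at least $f(c)/t$. We define the
\emph{potential} of a vertex and of a vertex set by
\[
\rho_v=6-f(L(v)),\qquad \rho(U)=\sum_{v\in U}\rho_v-2|E(G[U])|.
\]
Thus $\rho_v\le3$, with equality exactly when $f\equiv1$ on $L(v)$. The
\emph{charge} of $v$ is the integer $\sigma(v)=\rho_v-d(v)$. Counting degrees
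gives
\begin{equation}\label{eq:charge}
\rho(U)=\sum_{v\in U}\bigl(\rho_v-d_{G[U]}(v)\bigr)
       =\sigma(U)+|E(U,\overline U)|.
\end{equation}
When a second demand $f'$ is in use, $\rho'$ denotes its potential.

\subsection{Our goal}

We prove the following theorem by induction. The set $S$ is needed only for
Theorem~\ref{thm:critical}. A reader interested in Theorems~\ref{thm:main}
and~\ref{thm:graded} can take $S=\emptyset$ throughout the paper.

\begin{theorem}\label{thm:goal}
Let $G$ be a multigraph with no subgraph in $\cI$, equipped with a $3$-cover and
a demand $f$, and let $t\in\{3,4,5\}$. Let $S\subseteq V(G)$ be a possibly empty
set such that $G[S]$ has an $(f/t)$-distribution. If
\begin{equation}\label{eq:sparse}
\rho(U)\ge6-t+2|E(U,S)|\qquad\text{for every nonempty }U\subseteq\overline S,
\end{equation}
then $G$ has an $(f/t)$-distribution.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}--\ref{thm:graded} from
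Theorem~\ref{thm:goal}]
Take any $3$-cover and let $f\equiv1$, so that $\rho(U)=3|U|-2|E(G[U])|$. The
choice $S=\emptyset$ gives Theorem~\ref{thm:graded}. If $\mad(G)<3$, then
$\rho(U)\ge1$ for all nonempty $U$, so Theorem~\ref{thm:main} follows.

For Theorem~\ref{thm:critical}, suppose that $G\notin\cI$ and $\rho(V(G))>0$. By
minimality and Observation~\ref{obs:examples}(a), $G$ has no subgraph in $\cI$.
Since $\rho(\emptyset)=0$, there is a maximal set $S$ with $\rho(S)\le0$. Then
$S\ne V(G)$, so $G[S]$ has a $\frac15$-distribution. Every nonempty
$U\subseteq\overline S$ satisfies
$\rho(U)-2|E(U,S)|=\rho(S\cup U)-\rho(S)\ge1$. By Theorem~\ref{thm:goal}, $G$
has a $\frac15$-distribution. As the cover was arbitrary, this is a
contradiction.
\end{proof}

\subsection{Tightness examples}

The following examples come from~\cite{BCK}. Let $C_2$ be a doubled edge, and
let $J_1$ be a triangle $xyz$ with pendent doubled edges $xx'$ and $yy'$. They
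satisfy the hypothesis of Theorem~\ref{thm:graded} with $t=4$ and $t=5$,
respectively.

\begin{observation}\label{obs:examples}
There are $3$-covers for which
\begin{enumerate}[(a)]
\item some color of $I_m$ is used by no coloring;
\item $C_2$ has no $\epsilon$-distribution with $\epsilon>\frac14$, and $J_1$
has none with $\epsilon>\frac15$.
\end{enumerate}
\end{observation}

\begin{proof}
For adjacent vertices $u$ and $v$, use the matching $\{1_u1_v,2_u2_v,3_u3_v\}$.
If there is a second edge $uv$, give it the matching $\{1_u2_v,2_u1_v,3_u3_v\}$.
In every coloring, the vertices of color $3$ form an independent set that
contains exactly one end of each doubled edge. If $v_0$ had color $3$ in $I_m$,
this set would contain $m+1$ vertices of a $(2m+1)$-cycle, which proves (a).
Under an $\epsilon$-distribution, each end of a doubled edge has color $3$ with
probability at least $2\epsilon$. Hence $4\epsilon\le1$ for $C_2$, and the
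triangle gives $2\epsilon+2\epsilon+\epsilon\le1$ for $J_1$.
\end{proof}

\subsection{Some lemmas}

The first lemma is the standard fractional form of Hall's theorem.

\begin{lemma}\label{lem:hall}
Let $A$ be a random nonempty subset of a finite set $K$, and let
$q:K\to[0,\infty)$. Suppose that $\Pr(A\cap X\ne\emptyset)\ge q(X)$ for every
$X\subseteq K$. Then one can randomly select an element of $A$ so that each
$c\in K$ is selected with overall probability at least $q(c)$.
\end{lemma}

\begin{proof}
Join a source to each possible value $R$ of $A$ with capacity $\Pr(A=R)$, join
$R$ to its elements with infinite capacity, and join each $c\in K$ to a sink
with capacity $q(c)$. A cut whose sink side meets $K$ in $X$ has capacity at
least $\Pr(A\cap X\ne\emptyset)+q(K\setminus X)\ge q(K)$. By the max-flow
min-cut theorem, some flow $g$ saturates every arc into the sink. When $A=R$,
select $c\in R$ with probability $g(R,c)/\Pr(A=R)$, and place any remaining
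probability anywhere in $R$.
\end{proof}

The second lemma is where $\cI$ arises. It can be deduced from the
characterization of DP-degree-colorable multigraphs in~\cite{BKP}. We prove it
directly, using the idea of Lov\'asz's proof of Brooks' theorem~\cite{Lov}.

\begin{lemma}\label{lem:brooks}
Let $G\notin\cI$ be a connected multigraph with no cut-vertex and with maximum
degree at most $3$, and let $d(p)=2$. For every $3$-cover of $G$, each
$c\in L(p)$ is used by some coloring.
\end{lemma}

\begin{proof}
A vertex with an uncolored neighbor always has an available color. So if the
uncolored vertices induce a connected subgraph containing $x$, we can color all
of them except possibly $x$, in order of decreasing distance from $x$ in that
subgraph. Call this \emph{coloring toward $x$}.

Give $p$ the color $c$. If another vertex $x$ has degree at most $2$, color
toward $x$ and then color $x$. We may therefore assume that all vertices other
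than $p$ have degree $3$. As $G$ has no cut-vertex, $p$ has two distinct
neighbors, and there is a shortest path $P=v_1\dots v_k$ between them in $G-p$.
Let $v_0=p$, and let $Z$ be the cycle $v_0v_1\dots v_kv_0$. The third edge at
each vertex of $P$ either is parallel to an edge of $P$ or leaves $V(Z)$. If no
edge leaves $V(Z)$, then the third edges double a perfect matching of $P$, so
$G=I_{k/2}$, which is excluded.

Hence there is a least $i\ge1$ such that $v_i$ has a neighbor $z\notin V(Z)$.
Color $v_1,\dots,v_{i-1}$ in order. Since $z$ has no colored neighbor, we can
color $z$ so that the edges $zv_i$ and $v_{i-1}v_i$ block the same color of
$v_i$. The uncolored vertices induce a connected subgraph, because $G-z$ is
connected and a path from outside $Z$ can enter $Z$ only at $v_i,\dots,v_k$.
Color toward $v_i$. At most two colors of $v_i$ are blocked, so $v_i$ can be
colored as well.
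\end{proof}

\section{Properties of a counterexample}

Suppose that Theorem~\ref{thm:goal} fails. Among all counterexamples
$(G,H,L,f,t,S)$, choose one with $|V(G)|$ minimum. Note that $f$, $t$, and $S$
may change when we apply minimality.

Clearly $S\ne V(G)$. The hypotheses pass to components, so $G$ is connected.
Applying \eqref{eq:sparse} to a single vertex gives
\begin{equation}\label{eq:vertex}
f(L(v))\le t\le5\qquad\text{for every }v\in\overline S.
\end{equation}
In particular, $G$ is not a single vertex $v$, since then we could choose each
color $c$ with probability $f(c)/f(L(v))$.

\subsection{Subgraphs of $G$}

\begin{lemma}\label{lem:leaf}
Every vertex of $\overline S$ has degree at least $2$.
\end{lemma}

\begin{proof}
Suppose that $x\in\overline S$ has degree $1$, and let $y$ be its neighbor.
Label the colors so that $i_x$ is matched to $i_y$ for each $i$ and $1_x$ has
the largest demand in $L(x)$. By \eqref{eq:vertex}, we have $f(1_x)\le3$ and
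$f(2_x),f(3_x)\le2$.

We define a demand $f'$ on $G-x$. If $f(1_x)\le2$, let $f'=f$. Otherwise
$f(L(x))=5$, so $\rho_x=1$, and \eqref{eq:sparse} with $U=\{x\}$ shows that
$y\notin S$. In this case, obtain $f'$ from $f$ by adding $1$ to the demand of
$2_y$. Every set $U\subseteq\overline S\setminus\{x\}$ containing $y$ then has
$\rho'(U)=\rho(U)-1=\rho(U\cup\{x\})$. So in both cases \eqref{eq:sparse} holds
for $G-x$ and $f'$, and by minimality $G-x$ has an $(f'/t)$-distribution.

Color $G-x$ from this distribution, and let $A$ be the set of two available
colors at $x$. By the choice of $f'$,
\[
\Pr(i_x\in A)\ge\frac1t\sum_{j\ne i}f'(j_y)\ge\frac{f(i_x)}t
\qquad\text{for each }i.
\]
A set $X\subseteq L(x)$ with $|X|\ge2$ always meets $A$, and $f(X)/t\le1$ by
\eqref{eq:vertex}. Thus Lemma~\ref{lem:hall} with $q=f/t$ yields an
$(f/t)$-distribution for $G$, a contradiction.
\end{proof}

The next lemma excludes certain induced trees, even when some of their edges are
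doubled.

\begin{lemma}\label{lem:tree}
There is no nonempty $U\subseteq\overline S$ such that the underlying simple
graph of $G[U]$ is a tree $T$ with $d_T(v)\ge2-\sigma(v)$ for every $v\in U$.
\end{lemma}

\begin{proof}
Suppose that $U$ exists. Regard $T$ as a subgraph of $G$, and call the edges
outside $T$ \emph{extra}. Each $v\in U$ meets
$d(v)-d_T(v)\le\rho_v-2\le1$ extra edges. By minimality, we can color $G-U$ from
an $(f/t)$-distribution. For each $v\in U$, we now choose a random set $L'(v)$
of two available colors so that
\begin{enumerate}[(i)]
\item $\Pr(c\in L'(v))\ge2f(c)/t$ for each $c\in L(v)$, and
\item for each $uv\in E(T)$, the edges of $H$ between $L'(u)$ and $L'(v)$ form a
matching.
\end{enumerate}
Condition (ii) is automatic unless $uv$ is doubled. There are three cases.
\begin{enumerate}
\item \emph{No extra edge meets $v$.} Then $f(L(v))\le4$, so each $c\in L(v)$
satisfies $f(c)\le f(L(v))-2\le\frac12f(L(v))$. Omit one color, choosing $c$
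with probability $1-2f(c)/f(L(v))$. These three numbers are nonnegative and sum
to $1$, and (i) follows from \eqref{eq:vertex}.

\item \emph{An extra edge joins $v$ to $\overline U$.} Then $f\equiv1$ on
$L(v)$. Omit the blocked color. Each of the three colors is omitted with
probability at least $1/t$, so each is kept with probability at least $2/t$.

\item \emph{An extra edge is parallel to $uv\in E(T)$.} Then $u$ and $v$ meet no
other extra edge, and $f\equiv1$ on both lists. As $\rho(\{u,v\})=2$, we have
$t\ge4$ by \eqref{eq:sparse}. If the two matchings between $L(u)$ and $L(v)$
share an edge, label it $3_u3_v$. If not, the three nonadjacent pairs form a
perfect matching, which we label $\{1_u1_v,2_u2_v,3_u3_v\}$. Choose
$i\in\{1,2\}$ uniformly, and let $L'(u)=\{i_u,3_u\}$ and $L'(v)=\{i_v,3_v\}$.
Under either labeling (ii) holds, and each color is kept with probability at
least $1/2\ge2/t$.
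\end{enumerate}

Extend each matching in (ii) to a perfect matching between the two sets, and
root $T$. Give the root $r$ either color of $L'(r)$, and give each other vertex
$v$ the color of $L'(v)$ not matched to the color of its parent. This produces
two colorings of $G[U]$ that differ at every vertex. Choose one by a fair coin.
By (i), we obtain an $(f/t)$-distribution for $G$, a contradiction.
\end{proof}

Call a vertex $v\in\overline S$ \emph{positive} if $\sigma(v)>0$ and
\emph{negative} if $\sigma(v)<0$. By Lemma~\ref{lem:leaf}, a positive vertex $v$
has $\rho_v=3$, $d(v)=2$, and $\sigma(v)=1$. A \emph{cluster} is the vertex set
of a component of the multigraph obtained from $G$ by deleting $S$ and all
negative vertices.

\begin{corollary}\label{cor:cluster}
Every cluster contains at most one positive vertex.
\end{corollary}

\begin{proof}
Otherwise, the vertex set of a shortest path within the cluster between two
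positive vertices contradicts Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Terminal blocks of $G$}

In the next lemma, we apply minimality with a possibly smaller value of $t$.

\begin{lemma}\label{lem:block}
Every terminal block $B$ of $G$ with $V(B)\subseteq\overline S$ contains a
negative vertex that is not a cut-vertex of $G$.
\end{lemma}

\begin{proof}
Let $D$ be the set of vertices of $B$ that are not cut-vertices of $G$, and
suppose that none of them is negative. As $G[D]$ is connected,
Corollary~\ref{cor:cluster} gives $\sigma(D)\le1$. By Lemma~\ref{lem:leaf}, $B$
has at least two edges, so it has no cut-edge. Therefore \eqref{eq:charge} gives
\begin{equation}\label{eq:inside}
\rho(X)\ge2\qquad\text{whenever }\emptyset\ne X\subseteq D\text{ and }X\ne V(B).
\end{equation}

\medskip\noindent\emph{Case 1: $B\ne G$.}
Let $v$ be the cut-vertex of $G$ in $B$. By \eqref{eq:charge},
\[
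\rho(V(B))=\sigma(D)+\rho_v-d_B(v)\le1+3-2=2.
\]
Together with \eqref{eq:inside}, this shows that the least potential of a
nonempty subset of $V(B)$ is attained by a set $W$ containing $v$. Let
$s=6-\rho(W)$, so that $4\le s\le t$. By minimality, applied with $s$ in place
of $t$ and $\emptyset$ in place of $S$, the block $B$ has an
$(f/s)$-distribution. Let $\psi$ be a random coloring of $B$ with this
distribution.

Define a demand $f'$ on $G-D$ by
\[
f'(c)=s\Pr(\psi(v)=c)\quad\text{for }c\in L(v),
\]
and $f'=f$ elsewhere. Then $f'\ge f$ and $\rho'_v=6-s=\rho(W)$. Every set
$U\subseteq\overline S\setminus D$ containing $v$ has
$\rho'(U)=\rho(U)-\rho_v+\rho(W)=\rho(U\cup W)$. So \eqref{eq:sparse} holds for
$G-D$ and $f'$, and by minimality $G-D$ has an $(f'/t)$-distribution.

Sample $\phi$ from this distribution. If $\phi(v)=c$, color $B$ according to the
distribution of $\psi$ conditioned on $\psi(v)=c$. Since
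$\Pr(\phi(v)=c)\ge\frac st\Pr(\psi(v)=c)$, each coloring $\alpha$ of $B$ occurs
with probability at least $\frac st\Pr(\psi=\alpha)$. Hence each color $c'$ at a
vertex of $B$ is used with probability at least
$\frac st\cdot\frac{f(c')}s=\frac{f(c')}t$. This gives an $(f/t)$-distribution
for $G$, a contradiction.

\medskip\noindent\emph{Case 2: $B=G$.}
Now $S=\emptyset$, $D=V(G)$, and $6-t\le\rho(V(G))=\sigma(D)\le1$. Thus $t=5$
and there is a positive vertex $p$. By \eqref{eq:inside} and minimality, $G-p$
has an $(f/4)$-distribution. Every vertex $v$ satisfies $d(v)\le\rho_v\le3$, so
Lemma~\ref{lem:brooks} provides, for each $c\in L(p)$, a coloring $\phi_c$ of
$G$ that uses $c$.

We define a random nonempty set $A\subseteq L(p)$ by tossing a coin that shows
heads with probability $\frac45$. On heads, color $G-p$ from its
$(f/4)$-distribution, and let $A$ be the set of available colors at $p$. On
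tails, let $A=L(p)$. We claim that
\[
\Pr(A\cap X\ne\emptyset)\ge|X|/5\qquad\text{for every }X\subseteq L(p).
\]
This is immediate unless $|X|=2$. In that case, fix one of the two edges at $p$.
Given heads, this edge blocks the color outside $X$ with probability at least
$\frac14$, and then $A$ meets $X$ because the other edge blocks only one color.
So $\Pr(A\cap X\ne\emptyset)\ge\frac45\cdot\frac14+\frac15=\frac25$, as claimed.

By Lemma~\ref{lem:hall}, we can select $c\in A$ so that each color of $p$ is
selected with probability at least $\frac15$. On heads, extend the coloring of
$G-p$ by giving $p$ the color $c$. On tails, use $\phi_c$. Each color
$c'\notin L(p)$ is used with probability at least
$\frac45\cdot\frac{f(c')}4=\frac{f(c')}5$. As $f\equiv1$ on $L(p)$, this is an
$(f/5)$-distribution for $G$, a contradiction.
\end{proof}

\section{Discharging}

\subsection{Setup}

Call a cluster \emph{positive} if it contains a positive vertex. A
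\emph{neighbor} of a cluster $C$ is a vertex outside $C$ that is adjacent to a
vertex of $C$. Every neighbor of a cluster is negative or lies in $S$.

\begin{lemma}\label{lem:give}
Every positive cluster $C$ has a neighbor in $S$ or at least two negative
neighbors.
\end{lemma}

\begin{proof}
If $C$ has no neighbor, then $C=V(G)$, and any terminal block contradicts
Lemma~\ref{lem:block}. It remains to exclude the case that $C$ has exactly one
neighbor $w$, and $w$ is negative. If $V(G)=C\cup\{w\}$, then $S=\emptyset$ and
$\rho(V(G))=1+\sigma(w)\le0$, contrary to \eqref{eq:sparse}. So $w$ is a
cut-vertex, and $G[C]$ is a component of $G-w$. Then $C\cup\{w\}$ contains a
terminal block of $G$, and this block contradicts Lemma~\ref{lem:block}.
\end{proof}

\begin{lemma}\label{lem:take}
A negative vertex $w$ is a neighbor of at most $1-\sigma(w)$ positive clusters.
\end{lemma}

\begin{proof}
Suppose that $w$ is a neighbor of at least $2-\sigma(w)$ positive clusters. For
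each such cluster $C$, take a shortest path in $G[C\cup\{w\}]$ from $w$ to the
positive vertex of $C$. Let $U$ be the set of vertices on these paths. The paths
have no chords, and no edge joins two different clusters, so the underlying
simple graph of $G[U]$ is a tree $T$. We have $d_T(w)\ge2-\sigma(w)$, the leaves
of $T$ are positive, and all other vertices have $d_T(v)=2$ and $\sigma(v)\ge0$.
This contradicts Lemma~\ref{lem:tree}.
\end{proof}

\subsection{The procedure}

Give each $v\in\overline S$ the charge $\sigma(v)$, and give each edge of
$E(\overline S,S)$ the charge $-1$. By \eqref{eq:charge} and \eqref{eq:sparse},
the total charge is
\[
\sigma(\overline S)-|E(\overline S,S)|
=\rho(\overline S)-2|E(\overline S,S)|\ge6-t\ge1.
\]
By Lemma~\ref{lem:give}, each positive vertex $p$ can apply the following rule.
\begin{quote}
If some edge joins the cluster of $p$ to $S$, then $p$ sends $1$ to one such
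edge. Otherwise, $p$ sends $\frac12$ to each of two negative neighbors of its
cluster.
\end{quote}
Every vertex of $\overline S$ that is not negative ends with charge $0$. By
Corollary~\ref{cor:cluster}, each cluster has at most one sender, so each edge
of $E(\overline S,S)$ ends with charge at most $0$. For the same reason,
Lemma~\ref{lem:take} shows that a negative vertex $w$ ends with charge at most
\[
\sigma(w)+\tfrac12\bigl(1-\sigma(w)\bigr)=\tfrac12\bigl(1+\sigma(w)\bigr)\le0.
\]
So the total charge is at most $0$. This contradiction proves
Theorem~\ref{thm:goal}. \qed

\end{document}
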